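\documentclass{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\disc}{disc}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\title[Birational Rigidity in any Characteristic]{Birational Rigidity of Fano Threefold\\Hypersurfaces in any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
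\begin{document}
\begin{abstract}
We show that a general member of each of the $95$ families of Fano threefold weighted hypersurfaces of index one is birationally rigid, and hence irrational, over every algebraically closed field. This extends the theorem of Corti, Pukhlikov and Reid to all positive characteristics, including $2$ and $3$.
\end{abstract}
\maketitle

\section{Introduction}
A Fano variety of Picard number one is birationally rigid if no other Mori fibre space is birational to it. This is a strong form of irrationality. It was discovered for smooth quartic threefolds by Iskovskikh--Manin \cite{IM}. The quartic is the first of the $95$ families of Fano hypersurfaces
\[X_d\subset \PP(1,a_1,a_2,a_3,a_4),\qquad d=a_1+a_2+a_3+a_4,\]
listed by Reid and Iano-Fletcher \cite{IF}. Over the complex numbers, Corti--Pukhlikov--Reid \cite{CPR} proved that a general member of each family is birationally rigid, and Cheltsov--Park \cite{CP} extended this to all quasismooth members.

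Much less is known in positive characteristic. Pukhlikov's proof for the quartic \cite{Puk} works there. Inseparable covers give non-ruled Fano varieties in suitable characteristics, by Koll\'ar \cite{Kol}, and Okada \cite{Oka} applied this method to degenerations of the $95$ families, but it does not determine the Mori fibre spaces in a birational class. To our knowledge, rigidity was open in positive characteristic for the $93$ families with singular points. The proof in \cite{CPR} relies on the minimal model program, on Kawamata's classification of divisorial contractions to quotient points, and on Bertini's theorem. In characteristic $2$, the double covers that supply its birational involutions could also be inseparable.

We give a proof that works uniformly in all characteristics. It uses neither the minimal model program nor resolution of singularities nor vanishing theorems.
\begin{theorem}\label{thm:main}
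Let $X$ be a general member of one of the $95$ families over an algebraically closed field of arbitrary characteristic. For every birational map $\psi\colon X\dashrightarrow X'$ to a Mori fibre space, there is a product $\sigma$ of birational involutions of $X$ such that $\psi\circ\sigma$ is an isomorphism. In particular, $X$ is birationally rigid and not rational.
\end{theorem}
\begin{corollary}\label{cor:main}
The group $\Bir(X)$ is generated by $\Aut(X)$ and at most one involution for each singular point of $X$. In $50$ of the families no involution is needed, so that $\Bir(X)=\Aut(X)$.
\end{corollary}
\begin{remark}
``General'' refers to a dense Zariski open set of equations. Thus, for every prime $p$, each family has members over finite fields that are birationally rigid over $\overline{\mathbb F}_p$. For quartics and sextic double solids, the proof only uses that $X$ is smooth. In the other families we make no claim about special quasismooth members; see Question~\ref{q:special}.
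\end{remark}

\subsection*{Outline and notation}
The following conventions are in force throughout.
\begin{itemize}
\item The ground field $k$ is algebraically closed. The coordinates $x_0,\dots,x_4$ have weights $1=a_0\le a_1\le\dots\le a_4$, and $X=\{f=0\}$ for a general $f$ of degree $d$. A \emph{form} is a weighted homogeneous polynomial that is nonzero on $X$.
\item We write $A$ for the class of $\cO_X(1)$, so that $A^3=d/(a_1a_2a_3a_4)$.
\item A \emph{Mori fibre space} is a contraction $X'\to T$ of normal projective varieties of relative Picard number one, where $\dim T<\dim X'$, the variety $X'$ is $\QQ$-factorial and terminal, and $-K_{X'}$ is relatively ample.
\item The letter $\cH$ denotes a linear system in $|nA|$, $n>0$, without fixed components. We call $n$ its \emph{degree}, and $H_1,H_2$ are general members.
\item A \emph{maximal singularity} of $\cH$ is an exceptional divisorial valuation $v$ with $v(\cH)>n\disc(v)$. Here $\disc(v)$ is the discrepancy and $v(\cH)$ is the minimum of $v$ on the members of $\cH$.
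\end{itemize}
We follow the strategy of \cite{CPR}, from which we also take the use of isolating forms and nef test classes, and the two kinds of involutions. By the Noether--Fano inequality, it is enough to remove all maximal singularities of $\cH$ by birational involutions.

An induction on the index shows that, near a singular point of $X$, only the Kawamata blow-up $Y\to X$ has to be tested. Once the singular points pass this test, intersection numbers rule out all other centres.

The main work is at the singular points. We compare one rational number $\nu$ with the vanishing orders of the coordinates. This replaces the family-by-family analysis by a few uniform cases and nine sporadic ones. In each case, either the point passes the test for every $\cH$, or $-K_Y$ is pulled back along a morphism of degree two to a weighted projective space. If such a point fails the test, then class groups force this morphism to be separable, and its involution lowers the degree of $\cH$.

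\section{Preparations}
\subsection{The 95 families}
Table~\ref{tab:list} gives the weights $(a_1,a_2,a_3,a_4)$, numbered as in \cite{IF,CPR}.
\begin{table}[ht]
\footnotesize
\begin{tabular}{rlllll}
\toprule
1--5&1,1,1,1&1,1,1,2&1,1,1,3&1,1,2,2&1,1,2,3\\
6--10&1,1,2,4&1,2,2,3&1,1,3,4&1,2,3,3&1,1,3,5\\
11--15&1,2,2,5&1,2,3,4&1,2,3,5&1,1,4,6&1,2,3,6\\
16--20&1,2,4,5&1,3,4,4&2,2,3,5&2,3,3,4&1,3,4,5\\
21--25&1,2,4,7&2,2,3,7&2,3,4,5&1,2,5,7&1,3,4,7\\
26--30&1,3,5,6&2,3,5,5&3,3,4,5&1,2,5,8&1,3,4,8\\
31--35&1,4,5,6&2,3,4,7&2,3,5,7&1,2,6,9&1,3,5,9\\
36--40&1,4,6,7&2,3,4,9&2,3,5,8&3,4,5,6&3,4,5,7\\
41--45&1,4,5,10&2,3,5,10&2,4,5,9&2,5,6,7&3,4,5,8\\
46--50&1,3,7,10&1,5,7,8&2,3,7,9&3,5,6,7&1,3,7,11\\
51--55&1,4,6,11&2,4,5,11&1,3,8,12&1,6,8,9&2,3,7,12\\
56--60&2,3,8,11&3,4,5,12&3,4,7,10&3,6,7,8&4,5,6,9\\
61--65&4,5,7,9&1,5,7,13&2,3,8,13&2,5,6,13&2,5,9,11\\
66--70&5,6,7,9&1,4,9,14&3,4,7,14&4,6,7,11&1,4,10,15\\
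71--75&1,6,8,15&2,3,10,15&2,6,7,15&3,4,10,13&4,5,6,15\\
76--80&5,6,8,11&2,5,9,16&4,5,7,16&3,5,11,14&3,4,10,17\\
81--85&4,6,7,17&1,5,12,18&3,4,11,18&7,8,9,12&3,5,11,19\\
86--90&5,6,8,19&5,7,8,20&1,6,14,21&2,5,14,21&3,4,14,21\\
91--95&4,5,13,22&3,5,16,24&7,8,10,25&4,5,18,27&5,6,22,33\\
\bottomrule
\end{tabular}
\smallskip
\caption{The weights of the $95$ families.}\label{tab:list}
\end{table}

The following facts are read off from the table. All indices lie in $\{1,2,3,4\}$.
\begin{enumerate}
\item[(L1)] Any three of the $a_i$ have greatest common divisor $1$. For $i\ne j$, there is a monomial of degree $d$ in $x_i,x_j$.
\item[(L2)] If $a_i\nmid d$, then there is a monomial $x_i^mx_j$ of degree $d$ with $j\neq i$.
\item[(L3)] There is a monomial of degree $d-1$ in $x_1,\dots,x_4$.
\item[(L4)] If $a_4\nmid d$, then $d\le 4a_1a_3$, except in No.~2.
\item[(L5)] We have $A^3=4,\frac52,2,\frac32,\frac76$ in Nos.~1--5, and $A^3\le1$ otherwise.
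\end{enumerate}

\begin{lemma}\label{lem:qs}
The affine cone over $X$ is smooth away from the origin. Moreover, $K_X=-A$ and $\Cl(X)=\ZZ A$.
\end{lemma}
\begin{proof}
Consider the torus $T_I\subset\mathbb A^5$ on which exactly the coordinates with index in $I$ are nonzero. If $0\in I$, the monomials $x_0^{d-a_i}x_i$ show that being singular at a given point of $T_I$ imposes five conditions on $f$. These depend only on the image of the point in the weighted projective space, so a general $f$ has no singular point on $T_I$. If $I=\{i\}$ with $i\ne0$, we use (L2).

Now let $0\notin I$ and $|I|\ge2$. The monomials of degree $d$ in these coordinates are the lattice points of a polytope, which is nonempty by (L1). Suppose that its dimension $e$ is at most $2$. Then it contains an affine basis of the lattice in its affine span. So, in suitable torus coordinates $t_i$, the restriction $f|_{T_I}$ is a monomial times a general Laurent polynomial in $t_1,\dots,t_e$ whose support contains $1,t_1,\dots,t_e$. Its zero set is smooth by the same count of conditions. If $e=3$, then $I=\{1,2,3,4\}$. A two-dimensional face gives three conditions, and $\partial f/\partial x_0=0$ is a fourth by (L3). This suffices.

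By (L1), the scheme-theoretic stabilisers of $\mathbb G_m$ on the cone are trivial outside finitely many orbits, and adjunction gives $K_X=-A$. An isolated hypersurface singularity of dimension four is factorial \cite[XI, Corollaire 3.14]{SGA2}. Hence every prime divisor on $X$ is cut out by a form.
\end{proof}

\subsection{The Kawamata blow-up}\label{sec:kaw}
Let $a,b$ be coprime positive integers and $r=a+b$. A point $P$ on a threefold $X$ has \emph{type} $\frac1r(1,a,b)$ if its completed local ring is the degree zero part of $k[[x,y,z]]$ for the $\ZZ/r$-grading with degrees $1,a,b$. The characteristic is allowed to divide $r$.

We write $\ord$ for the order of a power series with respect to the integer weights $1,a,b$. A Weil divisor $D$ has a local equation that is homogeneous for the $\ZZ/r$-grading, and $\ord(D)$ is its order. Let $\pi\colon Y\to X$ be the weighted blow-up with weights $\frac1r(1,a,b)$. It is locally toric, with exceptional divisor $E\cong\PP(1,a,b)$, and
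\[K_Y=\pi^*K_X+\tfrac1rE,\qquad \pi^*D=D_Y+\tfrac{\ord(D)}{r}E,\qquad E^3=\tfrac{r^2}{ab}.\]
Along $E$, the variety $Y$ is smooth except possibly at the $y$-point and the $z$-point. These have types $\frac1a(1,b,-b)$ and $\frac1b(1,a,-a)$, with entries reduced modulo $a$ and $b$.

In characteristic zero, the next lemma follows from Kawamata's work \cite{Kaw}. We prove it by induction along the iterated weighted blow-up, which is Danilov's economic resolution.
\begin{lemma}\label{lem:kaw}
Let $D$ be an effective divisor with $\ord(D)\le n$ at $P$. Then $v(D)\le n\disc(v)$ for every exceptional divisorial valuation $v$ whose centre contains $P$.
\end{lemma}
\begin{proof}
The same assertion holds at a smooth point with $\mult_PD\le n$. Indeed, $v$ is reached by finitely many blow-ups of its successive centres, each localised at the generic point of the centre. Multiplicities of strict transforms do not increase in this process, and each centre has codimension at least two.

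We now use induction on $r$. Since
\[K_Y+\tfrac1nD_Y=\pi^*(K_X+\tfrac1nD)+cE\quad\text{with } c\ge0,\]
it suffices to check the hypothesis for $D_Y$ at every point of $E$. Let $g$ be the initial form of the equation of $D$. It defines $D_Y|_E$. At a smooth point of $Y$ on $E$, the multiplicity of $D_Y$ is at most that of $g$. This is at most the ordinary degree of $g$, and hence at most $n$. At the $y$-point, a monomial $x^iy^jz^l$ of $g$ gives the monomial $x^iz^l$ in the equation of $D_Y$. Its order for the new weights is at most $i+bl\le n$. The $z$-point is symmetric.
\end{proof}

We return to the hypersurface $X$. By Lemma~\ref{lem:qs} and (L1), a singular point $P$ is of one of two kinds. In both cases we put $x=x_0$, and we rename the other coordinates $u,w,y,z$, with weights $a_u,a_w,a_y,a_z$.
\begin{itemize}
\item \emph{Vertex.} Only $u$ is nonzero at $P$, and $r=a_u$ does not divide $d$. Among $x_1,\dots,x_4$, we choose $w$ of largest weight such that a monomial $u^mw$ occurs in $f$.
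\item \emph{Edge point.} Exactly $u$ and $w$ are nonzero at $P$, where $a_u\le a_w$ and $r=\gcd(a_u,a_w)>1$. The point is a simple zero of $f|_{x=y=z=0}$.
\end{itemize}
In both cases $r$ divides $a_y+a_z$. Let $a,b$ be the least positive residues of $a_y,a_z$ modulo $r$. They are coprime by (L1), and $a+b=r$. Choose a Laurent monomial of degree $r$ in the coordinates that are nonzero at $P$. On the slice of the cone where it equals $1$, the functions $x,y,z$ are local coordinates. Thus $P$ has type $\frac1r(1,a,b)$.

We call $P$ \emph{maximal} for $\cH$ if every member of $\cH$ has order greater than $n$ at $P$.

\subsection{Maximal singularities}
We include the standard proof of the Noether--Fano inequality, to show that it needs no resolution.
\begin{proposition}\label{prop:NF}
Let $\psi\colon X\dashrightarrow X'$ be a birational map to a Mori fibre space $\rho\colon X'\to T$. Let $H'=-n'K_{X'}+\rho^*D$ be very ample, with $n'>0$ and $D$ ample, and let $\cH$ be the transform of $|H'|$. If $\cH$ has no maximal singularity, then $\psi$ is an isomorphism.
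\end{proposition}
\begin{proof}
Let $W$ be the normalised graph, with projections $p$ to $X$ and $q$ to $X'$. By assumption, $K_W+\frac1nq^*H'\sim_\QQ\Delta$ for an effective $p$-exceptional $\Delta$. Put
\[L=K_{X'}+\tfrac1nH'=\left(\tfrac1n-\tfrac1{n'}\right)H'+\tfrac1{n'}\rho^*D.\]
As $X'$ is terminal, $\Delta\sim_\QQ q^*L+\Delta'$, where $\Delta'$ is effective and its support consists of all $q$-exceptional divisors.

The class $L\sim_\QQ q_*\Delta$ is effective. Intersecting it with a general curve in a fibre of $\rho$ gives $n\le n'$. The multiples of $\Delta$ have only one section up to scalars, so those of $L$ have at most one. Hence $n=n'$, the base $T$ is a point, $L\sim_\QQ0$ and $\Delta=\Delta'$. In particular, $\psi$ contracts no divisor.

If $\psi^{-1}$ contracted a divisor, then every rational function with poles only along it would be regular on $X$, and hence constant. This is impossible, because every nonzero effective divisor on $X'$ is ample. So $\psi$ is an isomorphism in codimension one between Fano varieties, and therefore an isomorphism.
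\end{proof}

\begin{proposition}[Pukhlikov {\cite{Puk}}]\label{prop:4n2}
If a smooth point $P$ is the centre of a maximal singularity of $\cH$, then $\mult_P(H_1\cdot H_2)>4n^2$.
\end{proposition}
The proof in \cite{Puk} blows up the successive centres of the valuation and counts multiplicities. It is valid in every characteristic.

\subsection{Centres in the smooth locus}
\begin{proposition}\label{prop:smooth}
If no singular point of $X$ is maximal for $\cH$, then $\cH$ has no maximal singularity.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:kaw}, the centre of a maximal singularity is contained in the smooth locus. We distinguish three cases.

(1) \emph{The centre is a curve $\Gamma$.} Then $\mu=\mult_\Gamma\cH>n$. The degree $\delta=A\cdot\Gamma$ is a positive integer, and $\mu^2\delta\le A\cdot H_1\cdot H_2=n^2A^3$. So $\delta<A^3$, and we are in one of Nos.~1--5 by (L5).

In these families, the forms of degree one have no common zero on the smooth locus. The morphism they define leaves the following possibilities. Here $g$ is the arithmetic genus of $\Gamma$, and its ideal sheaf is generated by forms of degree at most $l$.
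\begin{center}
\begin{tabular}{llccc}
\toprule
Nos.&$\Gamma$ maps&$\delta$&$g$&$l$\\
\midrule
1--5&isomorphically onto a line&1&0&$a_4$\\
1, 2&isomorphically onto a conic&2&0&2\\
2&with degree two onto a line&2&1&4\\
1&isomorphically onto a twisted cubic&3&0&2\\
1&isomorphically onto a plane cubic&3&1&3\\
\bottomrule
\end{tabular}
\end{center}
In the third row, $\Gamma$ is a quartic in $\PP(1,1,2)$ that misses the vertex. In all rows it is a local complete intersection. Its blow-up has an irreducible exceptional divisor $G$ with $AG^2=-\delta$ and $G^3=2-2g-\delta$, and $lA-G$ is nef. Therefore
\begin{align*}
0\le(lA-G)(nA-\mu G)^2&=ln^2A^3-2n\mu\delta-\mu^2\bigl((l-1)\delta+2-2g\bigr)\\
&<n^2\bigl(lA^3-(l+1)\delta-2+2g\bigr).
\end{align*}
The last expression is at most zero in every row, a contradiction.

(2) \emph{The centre is a point $P$, and $X$ is not in No.~2.} Suppose that $P$ is an isolated common zero on $X$ of forms of degree at most $l$. Then $\mult_PC\le lA\cdot C$ for every curve $C$, so $lA^3>4$ by Proposition~\ref{prop:4n2}. We exhibit such forms with $lA^3\le4$.

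If $x_j(P)\ne0$ for some $j\le2$, we take
\[x_j(P)^{a_i}x_i^{a_j}-x_i(P)^{a_j}x_j^{a_i},\qquad i\ne j.\]
If $a_4\nmid d$, then $l=a_2a_4$ works by (L4). If $a_4\mid d$, then $f$ is monic in $x_4$, so we may omit $i=4$. Then $l=a_2a_3$ gives $lA^3=d/(a_1a_4)\le4$. Finally, if $x_0,x_1,x_2$ all vanish at $P$, then they isolate it by (L1), and $l=a_2$ works.

(3) \emph{The centre is a point $P$, and $X$ is in No.~2.} Write $f=x_4^2f_1+x_4f_3+f_5$. Projection from the singular point to $\PP^3$ has finite fibres, except over the $15$ transversal points $f_1=f_3=f_5=0$. If $P$ lies on a finite fibre, the argument of (2) applies with $l=1$.

Otherwise $P$ lies on a contracted curve $L$, with $A\cdot L=\frac12$. The forms of degree one vanishing at $P$ cut out $L$. If $\beta$ is the coefficient of $L$ in $H_1\cdot H_2$, it follows that
\begin{equation}\label{eq:beta}
\mult_P(H_1\cdot H_2)\le\beta+\tfrac52n^2-\tfrac12\beta.
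\end{equation}

To bound $\beta$, let $Y$ be the Kawamata blow-up, which is smooth, and put $B=-K_Y$. The strict transform $\tilde L\cong\PP^1$ has $B\cdot\tilde L=0$ and is cut out by three sections of $B$. Its conormal bundle is the quotient of $\cO^{3}$ by the subbundle spanned by $x_4^2\,df_1+x_4\,df_3+df_5$. By transversality, it is $\cO(1)^2$.

Blow up $\tilde L$, with exceptional divisor $G\cong\PP^1\times\PP^1$. Then $B-G$ is nef and has bidegree $(1,1)$ on $G$. Let $\mu=\mult_L\cH$, and let $H_Y$ be the class of the transform of $\cH$ on $Y$. The part in $G$ of the intersection of the strict transforms of $H_1$ and $H_2$ has degree $\beta-\mu^2$ over $\tilde L$. Hence
\[\beta-\mu^2\le(B-G)(H_Y-\mu G)^2=B\cdot H_Y^2-2\mu H_Y\cdot\tilde L-2\mu^2.\]
Let $c\le n$ be the order of $\cH$ at the singular point. Then $H_Y\cdot\tilde L=(n-c)/2\ge0$ and $B\cdot H_Y^2=(5n^2-c^2)/2$. So $\beta\le\frac52n^2$, and \eqref{eq:beta} contradicts Proposition~\ref{prop:4n2}.
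\end{proof}

\section{Birational rigidity via anticanonical double covers}
Fix a singular point $P$, with the notation of Section~\ref{sec:kaw}. The \emph{slope} of a form $g$ is $\ord(g)/\deg(g)$. The form $x$ has slope $1$, and we label $y,z$ so that their slopes satisfy
\[s_y=\frac a{a_y}\ \ge\ s_z=\frac b{a_z}.\]
Put $\nu=rab\,A^3$ and $M_s=\pi^*A-\frac srE$. Then $B=-K_Y=M_1$. The strict transform of the divisor of a form of slope $s$ is proportional to $M_s$, and
\begin{equation}\label{eq:triple}
M_s\cdot M_{s'}\cdot M_{s''}=\frac{\nu-ss's''}{rab}.
\end{equation}

\begin{lemma}\label{lem:sort}
\begin{enumerate}
\item If $s_z<\nu\le s_y$, then some monomial of degree $d$ in $z,u,w$ involves $z$.
\item If $\nu>s_y$, then $a_u=r$. Writing $d=mr+a_w$, one of the following holds.
\begin{itemize}
\item[(Q)] $m=2$. This occurs in the $45$ families 2, 4--9, 12, 13, 15--18, 20, 23--27, 30--33, 36, 38, 40--48, 54, 56, 58, 60, 61, 65, 68, 69, 74, 76, 79.
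\item[(E)] $m=3$ and $a_w=2b$. This occurs in Nos.~7, 20, 23, 36, 40, 44, 61, 76.
\item[(D)] $m=3$ and $a_w=2b-r$. This occurs in Nos.~10, 21, 29, 35, 50, 51, 55, 62, 63, 67, 71, 77, 80, 83, 85, 91.
\item[(S)] $P$ appears in Table~\ref{tab:sporadic}.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
The inequalities $\nu>s_y$ and $\nu>s_z$ read
\[rbd>a_ua_wa_z\qquad\text{and}\qquad rad>a_ua_wa_y.\]
We evaluate them on Table~\ref{tab:list}, for each weight not dividing $d$ and for each pair of weights with a common factor. The solutions of the first are those in (2).

Assertion (1) is clear if $a_z\mid d$. For a vertex, it follows from (L1) applied to $z,u$. The remaining edge points with $s_z<\nu\le s_y$ have $r=2$ in Nos.~12, 16, 23, 29, 31, 32, 36, or $r=3$ in Nos.~35, 37, 39, 55, or $r=4$ in No.~57. In each of these, $d-ra_z$ is the degree of a monomial in $u,w$.
\end{proof}
\begin{table}[ht]
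\begin{tabular}{ccccl}
\toprule
No.&$(r,a_w,a_y,a_z)$&$(a,b)$&$\nu$&monomials of $f|_{x=w=0}$\\
\midrule
18&$(2,2,3,5)$&$(1,1)$&$2/5$&$y^4,\ u^3y^2,\ u^2yz,\ uz^2$\\
28&$(3,3,5,4)$&$(2,1)$&$1/2$&$y^3,\ u^2yz,\ uz^3$\\
52&$(4,2,11,5)$&$(3,1)$&$3/5$&$y^2,\ u^3z^2$\\
65&$(5,2,9,11)$&$(4,1)$&$6/11$&$y^3,\ uz^2$\\
81&$(6,4,17,7)$&$(5,1)$&$5/14$&$y^2,\ uz^4$\\
85&$(5,3,19,11)$&$(4,1)$&$8/33$&$y^2,\ uz^3$\\
\midrule
47&$(5,1,8,7)$&$(3,2)$&$9/4$&$z^3,\ uy^2$\\
62&$(5,1,7,13)$&$(2,3)$&$12/7$&$z^2,\ uy^3$\\
82&$(5,1,12,18)$&$(2,3)$&$1$&$z^2,\ y^3$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The sporadic points, with $w$ normalised as below.}\label{tab:sporadic}
\end{table}

In the cases of Lemma~\ref{lem:sort}(2), we normalise $w$ as follows. On the slice $u=1$, expand $w$ as a power series in $x,y,z$. Each term has degree congruent to $a_w$ modulo $r$, where the degree refers to the weights $1,a_y,a_z$. We homogenise the terms of degree at most $a_w$ with powers of $u$ and subtract them from $w$. Afterwards $P$ is the $u$-vertex, and all terms of $w$ have degree greater than $a_w$.

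Put $f_0=f|_{w=0}$. Since $f-f_0$ is $w$ times a polynomial that does not vanish at $P$, we obtain:
\begin{equation}\label{eq:norm}
w=(\text{unit})\cdot f_0\text{ near }P,\qquad\text{and no monomial of $f_0$ is divisible by $u^m$.}
\end{equation}
As $f$ is general, the first and last monomials in each row of Table~\ref{tab:sporadic} have nonzero coefficients. So do $uz^2$ in case (E) and $z^2$ in case (D).

\begin{lemma}\label{lem:order}
In case (Q), we have $a_y=a$, $a_z=b$ and $\ord(w)\ge a_w$. In cases (E) and (D), we have $a_y=a$, $a_z=r+b$ and $\ord(w)\ge2b$.
\end{lemma}
\begin{proof}
The claims about the weights follow from $a_y+a_z=(m-1)r$. In case (Q), order and degree agree on monomials in $x,y,z$, which gives the bound.

Let $m=3$, and consider a monomial of $f_0$ in which $u$ and $z$ have exponents $c$ and $e$. Its order is $d-r(c+e)$, and this is at least $eb$. We may therefore assume $e\le1$. By \eqref{eq:norm}, $c\le2$, so the order is at least $a_w$. This settles (E). In case (D) we have $a_w<b$, which rules out $(c,e)=(2,1)$. The order is then at least $a_w+r=2b$.
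\end{proof}

The next lemma is a variant of the test class method of \cite{CPR}.
\begin{lemma}\label{lem:test}
Let $s>0$.
\begin{enumerate}
\item If $M_s$ is nef and some form has slope at least $\nu/s$, then $P$ is not maximal for any $\cH$.
\item If $P$ is an isolated common zero on $X$ of forms of slope at least $s$, then $M_s$ is nef.
\item Suppose $\nu\le1$. Let $g$ be a form of slope at least $\nu$ such that $\Gamma=X\cap\{x=g=0\}$ is an integral curve and $\ord(g|_{x=0})\le\deg g$. Then $M_\nu$ is nef.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $P$ is maximal, a general member of $\cH$ has slope $s''>1$. It has no component in common with the given form, whose slope is some $s'\ge\nu/s$. So $M_s\cdot M_{s'}\cdot M_{s''}\ge0$, which contradicts \eqref{eq:triple}.

(2) The class $M_s$ is positive on curves contained in $E$ or disjoint from $E$. Let $C$ be any other curve. Its image passes through $P$, so some form of slope $s'\ge s$ does not vanish on it. Then $M_s\cdot C\ge M_{s'}\cdot C\ge0$.

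(3) By the same argument applied to $x$ and $g$, only the strict transform $\tilde\Gamma$ needs to be checked. Near $P$, the curve $\Gamma$ is defined by $x$ and the series $g|_{x=0}$ in $y,z$. Their initial forms define curves on $\PP(1,a,b)$ with no common component. Hence $E\cdot\tilde\Gamma=\ord(g|_{x=0})/ab$, and
\[M_\nu\cdot\tilde\Gamma=A^3\bigl(\deg g-\ord(g|_{x=0})\bigr)\ge0.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:exclude}
If $P$ is maximal for some $\cH$, then it is of type (Q) or (E).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:test}(1), applied to the form $x$, a point is excluded as soon as $M_\nu$ is nef. This is what we show in the first three cases.

(1) Suppose $\nu\le s_z$. The forms $x,y,z$ have finitely many common zeros on $X$ by (L1), so Lemma~\ref{lem:test}(2) applies.

(2) Suppose $s_z<\nu\le s_y$. To apply Lemma~\ref{lem:test}(3) with $g=y$, we must show that $\bar f=f|_{x=y=0}$ is irreducible. By (L1), it is divisible by none of $z,u,w$. If its Newton polygon has dimension two, then its monomials embed the open torus of $\PP(a_z,a_u,a_w)$ in a projective space. A general hyperplane section of this torus is integral.

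Otherwise the Newton polygon is a segment. By Lemma~\ref{lem:sort}(1), it has exactly one monomial free of $z$. So $P$ is a vertex, and this monomial is $u^mw$. The other end of the segment involves neither $u$ nor $w$. Thus $\bar f$ is a combination of $u^mw$ and a power of $z$, which is irreducible.

(3) Consider the first six rows of Table~\ref{tab:sporadic}. Here $a_w\le r$ and $\ord(w)\equiv a_w$ modulo $r$, so $w$ has slope at least $1>\nu$. The last monomial in each row has order $a_w$, so $\ord(w|_{x=0})\le a_w$ by \eqref{eq:norm}. The polynomial $f|_{x=w=0}$ is irreducible. In No.~52 this holds because $u^3z^2$ is not a square, and in the other rows by Eisenstein's criterion at $u$. Lemma~\ref{lem:test}(3) applies with $g=w$.

(4) There remain type (D) and the last three rows of Table~\ref{tab:sporadic}. In these cases $f$ contains a power $z^e$, and we claim that $\ord(w)\ge eb$. For (D), this is Lemma~\ref{lem:order}. In the three rows, $eb=6$ and $\ord(w)\equiv1$ modulo $5$. The only monomial of order $1$ is $x$, which the normalisation has removed. This proves the claim.

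The slope of $w$ is therefore at least
\[\frac{eb}{a_w}=\frac{d\,s_z}{a_w}=\frac{\nu}{s_y}>1.\]
Because of the term $z^e$, the forms $x,y,w$ have finitely many common zeros on $X$. Hence $M_{s_y}$ is nef, and Lemma~\ref{lem:test}(1) applies to $w$.
\end{proof}

Types (Q) and (E) correspond to the quadratic and elliptic involutions of \cite{CPR}. The form $h$ in the next proof goes back to their construction.
\begin{proposition}\label{prop:double}
If $P$ is of type (Q) or (E), then there is a generically finite morphism $\phi$ of degree two from $Y$ to a weighted projective $3$-space, with $\phi^*\cO(1)\sim_\QQ B$.
\end{proposition}
\begin{proof}
A form of degree $e$ and slope at least $1$ gives a section of $eB$. Suppose that four such sections, of degrees $1,e_1,e_2,e_3$, have no common zero on $Y$. They define a morphism to $\PP(1,e_1,e_2,e_3)$. By \eqref{eq:triple}, its degree is
\[e_1e_2e_3B^3=e_1e_2e_3\,\frac{\nu-1}{rab}.\]

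(Q) Take $x,y,z,w$, which is possible by Lemma~\ref{lem:order}. Their only common zero on $X$ is $P$, and the first three have no common zero on $E$. Since $\nu-1=2r/a_w$, the degree is $2$.

(E) Here $d=3r+2b$, so $f$ is quadratic in $z$. The coefficient of $z^2$ is $u'=\gamma u+c_0$, with $\gamma\in k^*$ and $c_0\in k[x,y,w]$. Using $u'$ as a variable in place of $u$, write
\[f=u'h+c_1z+c_2,\qquad c_1,c_2\in k[x,y,w].\]
The degrees of $h,c_1,c_2$ are $2r+2b$, $2r+b$ and $d$. By Lemma~\ref{lem:order}, the forms $x,y,w$ have slope at least $1$. As $u'$ does not vanish at $P$, we get
\[\ord(h)=\ord(c_1z+c_2)\ge2r+2b.\]
So we may take $x,y,w,h$.

On $x=y=w=0$, the polynomial $f$ restricts to $\gamma uz^2$ by \eqref{eq:norm}, and hence $h$ restricts to $z^2$. Thus $P$ is the only common zero on $X$. On $E$, the sections $x,y$ vanish together only at the $z$-point. The section $w$ is nonzero there, because its part of order $2b$ contains $z^2$. Finally, $\nu-1=r/(2r+2b)$ and $e_1e_2e_3=a\cdot2b\cdot(2r+2b)$, so the degree is $2$.
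\end{proof}

If $\phi$ is separable, we denote its covering involution by $\tau_P\in\Bir(X)$. We need neither a formula for $\tau_P$ nor a prior proof of separability. Instead we use a global version of the argument of Brandhorst--Martin--Schnieders \cite[Section 2.3]{BMS}, who compare the local class groups of separable and inseparable double covers.
\begin{proposition}\label{prop:untwist}
Let $P$ be of type (Q) or (E), and maximal for $\cH$. Then $\phi$ is separable, and $\tau_P(\cH)$ has smaller degree than $\cH$.
\end{proposition}
\begin{proof}
The transform $\cH_Y$ has class $nB-cE$ with $c>0$. A curve $C$ contracted by $\phi$ has $B\cdot C=0$. It is not contained in $E$, on which $B$ is ample, so $E\cdot C=r\,\pi^*A\cdot C>0$. Hence $C$ lies in the base locus of $\cH_Y$. It follows that $\phi$ contracts no divisor. So $Y$ is isomorphic in codimension one to the finite double cover in the Stein factorisation of $\phi$.

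The image of $E$ is a divisor on a weighted projective space. Therefore
\[\phi^*\phi_*E\sim_\QQ\lambda B\quad\text{for some }\lambda>0.\]
If $\phi$ were inseparable, the left side would be $2E$. This is impossible, since $B$ and $E$ are independent in $\Cl(Y)_\QQ$. Thus $\phi$ is separable, $\tau_P$ is an automorphism of $Y$ in codimension one, and the left side is $E+\tau_P(E)$.

The involution fixes $B$, so it maps the class $nB-cE$ to $(n-c\lambda)B+cE$. Pushing forward to $X$ shows that $\tau_P(\cH)$ has degree $n-c\lambda<n$.
\end{proof}

\begin{theorem}\label{thm:canonical}
For every $\cH$, there is a product $\sigma$ of involutions $\tau_P$ such that $\sigma^{-1}(\cH)$ has no maximal singularity.
\end{theorem}
\begin{proof}
Degrees are positive integers by Lemma~\ref{lem:qs}, so we can choose $\sigma$ such that $\sigma^{-1}(\cH)$ has minimal degree. By Propositions~\ref{prop:exclude} and~\ref{prop:untwist}, no singular point is maximal for this system. Now apply Proposition~\ref{prop:smooth}.
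\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have imposed finitely many generality conditions on $f$, and none of them depends on $\cH$. Let $\cH$ be the system attached to $\psi$ in Proposition~\ref{prop:NF}, and choose $\sigma$ as in Theorem~\ref{thm:canonical}. Then Proposition~\ref{prop:NF} shows that $\psi\circ\sigma$ is an isomorphism. Since $-K_X$ generates $\Cl(X)$, the variety $X$ is not isomorphic to $\PP^3$, and hence it is not rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply the preceding proof with $X'=X$. The involutions $\tau_P$ belong to points of type (Q) or (E). By Lemma~\ref{lem:sort}, such points occur in exactly $45$ families.
\end{proof}

For special quasismooth members, the curves used in Proposition~\ref{prop:exclude} can be reducible. Over the complex numbers, further involutions are then sometimes required \cite{CP}.
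\begin{question}\label{q:special}
Is every quasismooth member of the $95$ families birationally rigid in positive characteristic?
\end{question}

\end{document}
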